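# One band suffices: a short proof of the Davis–Naik theorem on equivariant slice and ribbon knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis and Naik showed that the Murasugi polynomials of equivariantly ribbon knots are exactly the products $a(g,t)\,a(g^{-1},t^{-1})$ with $a(g,1)=1$. Cha extended this to equivariantly slice knots. We deduce both directions from a single formula. A five-term exact sequence gives the factorization and identifies the factor. Every factor is then realized by joining the Hopf link to a split unknot with one band, which follows an explicit word.

## 1. Introduction

As in [DN], everything is smooth. Let $q\ge2$ and $G=\mathbb Z/q$. A knot $K\subset S^3$ has *period $q$* if it is invariant under an orientation-preserving diffeomorphism of order $q$ whose fixed set is a circle $B$ disjoint from $K$. By the Smith conjecture [MB], this diffeomorphism is conjugate to a rotation. So $S^3/G=S^3$, and the images of $B$ and $K$ form the *quotient link* $L=B'\cup K'$, with $B'$ unknotted.

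The knot is *equivariantly slice* if the action extends to $B^4$ and $K$ bounds an invariant, properly embedded disk. It is *equivariantly ribbon* if the disk can be chosen so that the radius restricts to a Morse function with only minima and saddles. The action on $B^4$ need not be linear.

Put
$$\Lambda=\mathbb Z[x^{\pm1},y^{\pm1}],\qquad R=\mathbb Z[g,t^{\pm1}]/(g^q-1).$$
A bar inverts both variables, and $\doteq$ means equality up to a signed monomial. Let $\Delta_L\in\Lambda$ be the Alexander polynomial of $L$, where $x$ and $y$ are the meridians of $B'$ and $K'$. The *Murasugi polynomial* of $K$ is $\Delta_{\mathbb Z/q}=\Delta_L(g,t)\in R$.

**Theorem 1** (Davis–Naik, Cha).

1. *If $K$ is equivariantly slice, and in particular if it is equivariantly ribbon, then $\Delta_{\mathbb Z/q}\doteq a\bar a$ for some $a\in R$ with $a(g,1)=1$.*
2. *For every $a\in R$ with $a(g,1)=1$, there is an equivariantly ribbon knot of period $q$ with $\Delta_{\mathbb Z/q}\doteq a\bar a$. Its Alexander polynomial is $\prod_{k=0}^{q-1}\Delta_{\mathbb Z/q}(\zeta^k,t)$, where $\zeta=e^{2\pi i/q}$.*

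This contains both main theorems of [DN], Theorems 1.9 and 1.10, together with Conjecture 1.11 there. We prove it in the following two-variable form.

**Theorem 2.**

1. *If $K$ is equivariantly slice, then $\Delta_L\doteq f\bar f$ for some $f\in\Lambda$ with $f(x,1)=1$.*
2. *For every $f\in\Lambda$ with $f(x,1)=1$, one band turns the Hopf link and a split unknot into a link $L$ with $\Delta_L\doteq f\bar f$. For every $q$, this same $L$ is the quotient link of an equivariantly ribbon knot of period $q$.*

Theorem 1(1) follows by taking $a=f(g,t)$. For Theorem 1(2), write $a=1+(t-1)h(g,t)$ with $h\in\Lambda$, and take $f=1+(y-1)h$. The last sentence of Theorem 1 is Murasugi's formula [Mu], which we reprove in Section 5.

### Previous proofs

The non-equivariant results are due to Fox and Milnor [FM] and Terasaka [Te].

For necessity, Davis and Naik [DN] used Reidemeister torsion over a localization of $R$. They obtained $\Delta_{\mathbb Z/q}\,b\bar b\doteq a\bar a$ in the slice case, and removed $b$ in the ribbon case using Rim's theorem. Hillman [H] obtained the factorization with rational coefficients. Cha [C] removed $b$ for all equivariantly slice knots, even allowing locally flat disks. He showed that the Blanchfield pairing of $L$ is metabolic, using results of Blanchfield, Levine and Hillman. Cha records that Davis and Naik then found a torsion proof of this too. One can also show that $L$ is concordant to the Hopf link and quote Kawauchi's Fox–Milnor theorem for links [Ka].

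For realization, the only proof I know is that of [DN], on which [C] also relies. It builds a four-component Kirby diagram with a cancelling pair of handles. One must check that the axis stays unknotted and that the resulting knot is ribbon. The polynomial is then computed from equivariant linking numbers in a surgery presentation.

### What is new

The contribution is a simpler proof, in which one formula (Proposition 4) gives both directions.

- **Realization** needs no Kirby calculus, diagrams or equivariant linking numbers. The axis is never changed, the disk is ribbon by construction, and the polynomial is read off from one relator.
- **Necessity** needs no Reidemeister torsion, no Blanchfield pairing and no identification of $B^4/G$ with a ball. The factor appears as the order of a module, so there are no denominators to remove and no separate ribbon case.

The ingredients are classical. Counting orders in an exact sequence is the homological form of the Fox–Milnor argument (compare [Ka]). One-band ribbon knots go back to Terasaka [Te]; see also [Ba]. Prescribing a polynomial by a conjugating word is Kinoshita's idea for 2-knots [Ki]. Davis and Naik remark that duality could also be used to compute their examples.

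Beyond the Smith conjecture, which is needed to define $L$, we use only textbook topology and algebra. In particular, no theorem about Alexander polynomials is assumed.

## 2. Orders and the link exterior

Let $M$ be a finitely generated torsion $\Lambda$-module. For each prime element $\pi\in\Lambda$, the localization $\Lambda_{(\pi)}$ is a principal ideal domain. The *order* of $M$ is
$$|M|=\prod_\pi \pi^{\operatorname{length}M_{(\pi)}},$$
where the product runs over primes up to units. By Smith normal form over $\Lambda_{(\pi)}$, this agrees with the usual definition as a greatest common divisor of minors. Lengths add, so orders multiply in short exact sequences.

Let $C$ be a finite free $\Lambda$-complex with torsion homology. The universal coefficient theorem over $\Lambda_{(\pi)}$ gives $H^{i+1}(C)_{(\pi)}\cong H_i(C)_{(\pi)}$. Hence the cohomology is torsion and
$$|H^{i+1}(C)|\doteq|H_i(C)|.\tag{1}$$

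From now on, homology has coefficients in $\Lambda$ unless others are shown. That is, it is the homology of the $\mathbb Z^2$-cover determined by the meridians $x,y$. If $X$ is the exterior of $L$, then by definition $\Delta_L\doteq|H_1(X)|$.

Suppose $T$ is a torus in a space $Z$ and $\pi_1(T)\to\mathbb Z^2$ is an isomorphism. Then the preimage of $T$ in the cover is a single plane, so
$$H_i(Z,T)\cong H_i(Z)\qquad(i>0).\tag{2}$$

We write $\nu$ for a tubular neighbourhood. The last assertion of the next lemma is a case of the Torres condition [To].

**Lemma 3.** *Let $L=B'\cup K'$ have linking number $1$, with $B'$ unknotted. Let $X$ be its exterior and $T=\partial\nu K'$. Then $H_0(X,T)=H_2(X,T)=0$, the module $H_1(X,T)$ is torsion of order $\Delta_L$, and $\Delta_L(x,1)\doteq1$.*

*Proof.* The manifold $X$ is a connected cobordism between two tori. So it is built from a collar on $T$ with 1- and 2-handles only. There are equally many of each, because $\chi(X,T)=0$. Thus the chain complex of $(X,T)$ is a single square matrix $P$ over $\Lambda$, mapping degree 2 to degree 1. Since the linking number is $1$, (2) applies, and $\Delta_L\doteq\det P$.

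Let $V$ be the exterior of $B'$, a solid torus. By excision, $P(x,1)$ presents $H_1(V,\nu K';\mathbb Z[x^{\pm1}])$. This module is zero, because the inclusion $\nu K'\subset V$ is a homotopy equivalence. So $\det P(x,1)$ is a unit. In particular, $P$ is injective with torsion cokernel. ∎

## 3. The factorization

Let $D$ be an invariant slice disk for $K$, and let $A\subset B^4$ be the fixed set of $G$.

**The fixed set.** We recall why $A$ is a disk meeting $D$ once (compare [N]). Smith's theorem says that a group of prime order $\ell$ acting smoothly on a ball has $\mathbb F_\ell$-acyclic fixed set [Br, Ch. III]. So the fixed set of a prime-order subgroup of $G$ is a connected surface with boundary $B$ and Euler characteristic $1$, that is, a disk. The finite group $G$ acts on this disk and fixes its boundary pointwise, so it fixes the whole disk. The disk is therefore $A$, whichever subgroup we chose, and $G$ acts freely off $A$.

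A generator of $G$ acts on $D$ with finite order and without fixed points on $\partial D$. Hence it is conjugate to a nontrivial rotation of $D$. It has one fixed point $p\in D$, and it fixes no nonzero vector of $T_pD$. So $A$ and $D$ meet exactly once, transversely. Thus $\operatorname{lk}(B,K)=\pm1$. Lifting a Seifert surface of $K'$ shows that $L$ has the same linking number. Orient $L$ so that it is $+1$.

**The exterior.** Let $N$ be the union of thin invariant tubular neighbourhoods of $A$ and $D$, plumbed at $p$. Put
$$E=\operatorname{cl}(B^4\setminus N),\qquad F=E\cap N,\qquad W=E/G,\qquad Y=F/G.$$
Since $G$ acts freely on $E$, the space $W$ is a compact oriented 4-manifold. Its boundary is $X\cup Y$, glued along $\partial X$.

Near $p$ there are complex coordinates $(u,v)$ in which $A=\{u=0\}$, $D=\{v=0\}$ and $G$ rotates $u$. The manifold $F$ consists of the normal circle bundles of the annuli $A\setminus\{|v|<\varepsilon\}$ and $D\setminus\{|u|<\varepsilon\}$, glued along the torus $|u|=|v|=\varepsilon$. So $Y$ also consists of two oriented circle bundles over annuli, glued along a torus whose factors are the two fibres. Hence $Y\cong T\times[0,1]$, where $T=\partial\nu K'$, and $x,y$ form a basis of $\pi_1(Y)$.

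The space $N\simeq A\vee D$ is contractible, so excision gives
$$H_*(E,F;\mathbb Z)=H_*(B^4,N;\mathbb Z)=0.$$
Thus $C_*(E,F;\mathbb Z)$ is a bounded acyclic complex of free $\mathbb ZG$-modules, and so it is contractible over $\mathbb ZG$. Tensoring with $\mathbb Z$ over $\mathbb ZG$ gives
$$H_*(W,Y;\mathbb Z)=0.\tag{3}$$
In particular $H_1(W;\mathbb Z)=\mathbb Z^2$ with basis $x,y$, and the $\mathbb Z^2$-cover of $X$ extends over $W$.

**Proposition 4.** *The modules $H_1(W)$ and $H_2(W)$ are torsion. If $\alpha$ and $\beta$ are their respective orders, then $f=\alpha/\bar\beta$ lies in $\Lambda$, and*
$$\Delta_L\doteq f\bar f.$$

*Proof.* By (3), the $\Lambda$-chain complex of $(W,Y)$ becomes acyclic on setting $x=y=1$. The rank of a matrix cannot increase under specialization, so this complex is also acyclic over $\mathbb Q(x,y)$. Its homology is therefore torsion. By (2), for $i>0$ we have
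$$H_i(W,Y)=H_i(W,T)=H_i(W).$$

Poincaré–Lefschetz duality identifies $H_i(W,X)$ with the conjugate of $H^{4-i}(W,Y)$. By (1), $|H_2(W,X)|\doteq\bar\alpha$ and $|H_1(W,X)|\doteq\bar\beta$. By Lemma 3, the triple $(W,X,T)$ now gives the following exact sequence, with orders written underneath:
$$0\to\underset{\beta}{H_2(W,T)}\to\underset{\bar\alpha}{H_2(W,X)}\to\underset{\Delta_L}{H_1(X,T)}\xrightarrow{\ j\ }\underset{\alpha}{H_1(W,T)}\to\underset{\bar\beta}{H_1(W,X)}\to0.$$
The image of $j$ has order $\alpha/\bar\beta=f$, so $f\in\Lambda$. The kernel of $j$ has order $\bar\alpha/\beta=\bar f$. The product of these two orders is $\Delta_L$. ∎

*Proof of Theorem 2(1).* The polynomial $f(x,1)$ divides $\Delta_L(x,1)$, which is a unit by Lemma 3. So $f(x,1)=\pm x^k$. Divide $f$ by this monomial. ∎

## 4. Realization by one band

We use the standard handle decomposition of a surface complement [GS, §6.2].

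> Let $\Sigma\subset S^3\times[0,1]$ be a properly embedded surface on which the height is Morse. As the height passes a minimum of $\Sigma$, the exterior of $\Sigma$ below that height gains a 1-handle. The new free generator of its fundamental group is the meridian of the new circle. As the height passes a saddle given by a band, the exterior gains a 2-handle. Its attaching circle runs along the band on one side, around the link at one end, back on the other side, and around the link at the other end.

The core of this 2-handle is the disk that separates the two edges of the band just above the saddle.

*Proof of Theorem 2(2).* Write
$$f=1+(y-1)h,\qquad h=\sum_{i,j} n_{ij}\,x^iy^j.$$

**The link.** Let $B'\cup J$ be the positive Hopf link, and let $O$ be an oriented unknot in a ball disjoint from it. The group of $B'\cup J\cup O$ is $\langle x,y\mid xy=yx\rangle*\langle z\rangle$, where $x,y,z$ are based meridians of $B',J,O$. Put
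$$c=zy^{-1},\qquad w=\prod_{i,j}\,(x^iy^j)\,c^{\,n_{ij}}\,(x^iy^j)^{-1},$$
with the product taken in any order.

Choose an arc from $O$ to $J$ that reads $w$. That is, go from $O$ to the base point along the tail of $z$, follow the loop $w$, and go out to $J$ along the tail of $y$. A small perturbation makes this arc embedded. Thicken it to a band compatible with the orientations, and let $K'$ be the resulting band sum of $O$ and $J$. Set $L=B'\cup K'$.

**The ribbon disk.** In $B^4\subset\mathbb C^2$, let $B'$ and $J$ bound the coordinate disks $A'=\{u=0\}$ and $D_0=\{v=0\}$. Define a disk $D'$ bounded by $K'$ as follows. It agrees with $D_0$ out to radius $1/2$. Further out, $O$ is born, and then the band is attached. This disk meets $A'$ only at the origin.

Let $G$ act by $(u,v)\mapsto(\zeta u,v)$. The quotient map can be written as
$$(u,v)\mapsto\bigl(u^q/|u|^{q-1},\,v\bigr).$$
It preserves the radius and is a smooth covering off the axis. Let $D$ be the preimage of $D'$. It is invariant, and it is smooth because it agrees with $D_0$ near the axis. It is a disk, being the cyclic cover of $D'$ branched at one point. Like $D'$, it has only minima and saddles. (The radius is not smooth at the origin. One can use its square, or push the centre of $D$ slightly along the axis, which can be done equivariantly.)

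So $K=\partial D$ is equivariantly ribbon, with quotient link $L$.

**The polynomial.** For this disk, $W$ is the exterior of $A'\cup D'$. Its part of radius at most $1/2$ is the exterior of the two coordinate disks, which is homotopy equivalent to a torus with generators $x,y$. The birth adds a 1-cell $z$, and we may use $c=zy^{-1}$ as the new generator instead. The band adds a 2-cell along
$$r=z\cdot wy^{-1}w^{-1}=c\cdot(ywy^{-1})\cdot w^{-1}.$$
Hence $W\simeq(T^2\vee S^1_c)\cup_r e^2$, and $c$ is zero in $H_1(W;\mathbb Z)$.

The $\mathbb Z^2$-cover of $T^2\vee S^1_c$ is therefore a plane with a circle attached at each lattice point. Its second homology is zero, and its first homology is the free module $\Lambda\cdot[c]$. Conjugating a loop by $x^iy^j$ multiplies its class by $x^iy^j$. So $[w]=h\,[c]$, and
$$[r]=(1+yh-h)\,[c]=f\,[c].$$
Since $f\ne0$, we get $H_1(W)=\Lambda/(f)$ and $H_2(W)=0$. Proposition 4, with $\alpha=f$ and $\beta=1$, gives $\Delta_L\doteq f\bar f$. ∎

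**Example.** The worked example of [DN, §3] is $a=1-g+gt$. Here $h=x$, and the band reads $w=xzy^{-1}x^{-1}$. For $q=2$, the resulting knot has Alexander polynomial $(2-t)(2-t^{-1})$, that of the stevedore knot.

## 5. Murasugi's formula

It remains to check the last sentence of Theorem 1. The first paragraph of the proof of Lemma 3 applies equally to the torus $\partial\nu B'$. It gives a square matrix $Q$ for the pair $(X,\partial\nu B')$, with $\det Q\doteq\Delta_L$.

The $\mathbb Z^2$-cover of $X$, divided by $\langle x^q\rangle$, is the infinite cyclic cover of the exterior of $B\cup K$ given by linking number with $K$. So, by excision, $Q(g,t)\colon R^n\to R^n$ presents
$$H_1(S^3\setminus K,\ \nu B;\ \mathbb Z[t^{\pm1}]).$$
Since $\operatorname{lk}(B,K)=\pm1$, the preimage of $\nu B$ in the infinite cyclic cover of $S^3\setminus K$ is contractible. This module is therefore the Alexander module of $K$, and $\Delta_K(t)$ is the determinant of $Q(g,t)$ regarded as a $\mathbb Z[t^{\pm1}]$-linear map. Diagonalizing $g$ over $\mathbb C$ gives
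$$\Delta_K(t)\doteq\prod_{k=0}^{q-1}\det Q(\zeta^k,t)\doteq\prod_{k=0}^{q-1}\Delta_{\mathbb Z/q}(\zeta^k,t).$$
This completes the proof of Theorem 1. ∎
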